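\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\optp}{\widetilde{\mathrm{opt}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
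\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{The Asymptotically Exact Round-Approximation Tradeoff\\ for Distributed Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed maximum coverage, $m$ subsets of $[n]$ are divided adversarially among machines. The machines talk to a coordinator in $r$ rounds of simultaneous messages in order to choose $k$ sets with a large union. Assadi and Khanna (SODA 2018) placed the best approximation factor under polynomial communication between $\widetilde\Omega(k^{1/(2r)})$ and $O(r\cdot k^{1/(r+1)})$.

We determine this factor up to $1+o(1)$, for every number of rounds. As $k\to\infty$, uniformly in $r$, the largest fraction of the optimum that can be guaranteed with $\poly(n,\log m)$ bits per machine is
\[
(1+o(1))\,\bigl(1-e^{-\xi}\bigr),\qquad\text{where}\quad \xi=\Bigl(1+\frac1r\Bigr)\Bigl(\frac rk\Bigr)^{1/(r+1)},
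\]
and $\Ot(n)$ bits per machine suffice to attain it. In particular, the optimal approximation factor is $\Theta(k^{1/(r+1)})$, and a $(1-1/e-\eps)$ fraction of the optimum takes $\Theta(\eps^{-1}\log k)$ rounds for small fixed $\eps$. The lower bound needs many more than $k$ machines: we also show that with only $k$ machines, $1/(2r)$ is the correct exponent.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{coordinator model}, an input is spread over $p$ machines. A round consists of one simultaneous message from every machine to a coordinator, followed by the coordinator's replies. We study \emph{maximum coverage} in this model. The machines hold $m$ subsets of $[n]$, divided among them arbitrarily, and the coordinator must choose $k$ sets that cover as many elements as possible.

The tradeoff between rounds, communication and approximation for this problem was first studied by Assadi and Khanna~\cite{AK}. They proved that in $r$ rounds, beating a factor of about $k^{1/(2r)}/\log k$ requires $k\cdot m^{\Omega(1/r)}$ bits per machine. They deduced that a constant factor with polynomial communication needs $\Omega(\log k/\log\log k)$ rounds. They also gave an $O(r\cdot k^{1/(r+1)})$-approximation with $\Ot(n)$ bits per machine. The two exponents agree only for $r=1$, a case studied earlier through composable coresets~\cite{IMMM,BENW}. For two rounds the bounds are roughly $k^{1/4}$ and $k^{1/3}$, and the gap becomes nearly quadratic as $r$ grows.

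The factor $r\cdot k^{1/(r+1)}$ is $\Omega(\log k)$ for every $r$. Constant factors with $\Ot(n)$ communication have instead come from the sample-and-prune method~\cite{KMVV}, whose round complexity grows with $m$. It yields a $1-1/e-\eps$ fraction of the optimum in $O(\eps^{-1}\log m)$ rounds~\cite{AK}. In the related setting of dynamic streams this was improved to $O(\log m+\eps^{-1}\log m/\log\log m)$ passes~\cite{CMW}. Beating $1-1/e$ by a constant requires communication linear in $m$ for large fixed $k$, in any number of rounds~\cite{MV}. This leaves the following question: \emph{what is the best approximation that $r$ rounds of polynomial communication can achieve?}

\subsection{Our Contributions}

We say that a protocol has \emph{guarantee} $\rho$, or \emph{approximation factor} $1/\rho$, if it obtains a $\rho$ fraction of the optimum. The answer depends on the quantity
\begin{equation}\label{eq:xi}
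\xi=\xi(k,r):=\min_{\beta>0}\Bigl(\beta+\frac{1}{k\beta^{r}}\Bigr)=\Bigl(1+\frac1r\Bigr)\Bigl(\frac rk\Bigr)^{1/(r+1)} .
\end{equation}
The minimum is attained at $\beta=(r/k)^{1/(r+1)}$, and $k^{-1/(r+1)}\le\xi\le2k^{-1/(r+1)}$. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $r$.

\begin{result}\label{res:lower}
Every $r$-round protocol with $\poly(n,\log m)$ communication per machine has guarantee at most $(1+o(1))(1-e^{-\xi})$, and at most $\xi$ for all $k$. This holds even if it only has to estimate the optimal value.
\end{result}

\begin{result}\label{res:upper}
There are $r$-round protocols with $\Ot(n)$ communication per machine and guarantee $(1-o(1))(1-e^{-\xi})$. An approximation factor of $O(k^{1/(r+1)})$ is achieved, for all $k$ and $r$, by a deterministic polynomial-time protocol.
\end{result}

So the optimal approximation factor is $\Theta(k^{1/(r+1)})$, with absolute constants. It is $(\frac12+o(1))\sqrt k$ in one round and $(\frac23+o(1))(k/2)^{1/3}$ in two. For fixed $\rho\in(0,1-1/e)$, the number of rounds that is necessary and sufficient for guarantee $\rho$ is
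\[
(1+o(1))\,\frac{\ln k}{-\ln\ln\frac1{1-\rho}} .
\]
For example, a $2$-approximation takes about $2.73\ln k$ rounds, and guarantee $1-1/e-\eps$ takes about $(\ln k)/(e\eps)$ rounds for small $\eps$.

The hard instances behind Result~\ref{res:lower} have exponentially many machines, but the exponent $1/(r+1)$ does not depend on this. For fixed $r$, $\eps$ and $c$, we show that a factor of $k^{1/(r+1)-\eps}$ needs more than $n^c=m^{\Omega(1)}$ bits per machine already when $n$, $m$ and $p$ are polynomial in $k$ (Theorem~\ref{thm:poly}).

\paragraph{The Number of Machines.} The hard instances of~\cite{AK} have $p=k$. Our last result shows that no such instances can give a better exponent for fixed $r$.

\begin{result}\label{res:few}
On $p$ machines, an $O(r\cdot p^{1/(2r)})$-approximation can be computed in $r$ rounds with $\Ot(n)$ communication per machine and round.
\end{result}

\paragraph{Limitations.} The weaker factor of~\cite{AK} holds up to $m^{\Omega(1/r)}$ communication, while our factors are proved only up to a smaller power of $m$. The exponent $1/(r+1)$ cannot persist all the way to $m^{1/r}$ when $r\ge2$: with $\poly(n,r,\log m)\cdot m^{1/(r+1/k)}$ bits, a factor of $O(r\cdot k^{1/(2r)})$ is achievable on any number of machines (Corollary~\ref{cor:large}). We do not determine the power of $m$ at which the change occurs. Also, when $r=\Omega(\log k)$, our protocol for the exact constant comes from the minimax theorem and is not computationally efficient.

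\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Machine $i$ holds the collection $\cS_i$, and sets may repeat. We assume $2\le k\le n$ and write $\opt\geq 1$ for the optimal value. A \emph{piece} of a machine is a subset of one of its sets. It is transmitted as a list of elements together with the identifier of that set. The notation $\Ot$ hides factors polylogarithmic in $n$ and $m$. Entropy $\HH$, mutual information $\II$ and divergence $\DD$ use natural logarithms. The standard facts we need about them are in Appendix~\ref{app:tools}.

\paragraph{Communication Model.} A protocol has guarantee $\rho$ if on every input, with probability at least $2/3$, it outputs a number $V\ge\rho\cdot\opt$ and at most $k$ sets covering at least $V$ elements. Public and private randomness are allowed, and $p$ is unrestricted unless stated otherwise. As in~\cite{AK}, the lower bounds use only that $V\in[\rho\cdot\opt,\opt]$, and they hold even when all messages are written on a blackboard that everyone reads for free. In the upper bounds, a machine is charged for what it sends and what it receives.

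\medskip
We use two standard facts about coverage.

\begin{fact}\label{fact:greedy}
If $j$ steps of the greedy algorithm on a collection cover $X$, then every set in the collection has at most $|X|/j$ elements outside $X$.
\end{fact}

\begin{fact}\label{fact:round}
If $y/k$ is a convex combination of indicator vectors of sets, then some $k$ of these sets cover at least $\sum_x(1-e^{-y(x)})$ elements.
\end{fact}

The first holds because greedy gains do not increase. The second follows by drawing $k$ independent sets from the combination.

\section{Technical Overview}

\paragraph{Lower Bounds (Result~\ref{res:lower}).} Each machine has a tree of nested sets of depth $r$, as in~\cite{CW,AK}. Only the leaf at the end of a hidden path is useful, and each round reveals one step of this path. In~\cite{AK}, a step shrinks the sets by the square of the approximation factor. One factor keeps the wrong leaves away from the valuable elements. The other stops the coordinator from recognizing these elements by their low frequency.

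We remove the second factor by adding decoy machines. A machine is a function $g$, and its sets are parts of the graph of $g$. After step $t$, the machines that still matter form a coset of a group of functions supported on the $t$-th set of the path. So they agree outside this set and are spread evenly inside it. The next step passes to a random sub-coset, and no machine can tell whether it will survive. If each step shrinks the sets by $\beta$, then a wrong leaf has only a $\beta$ fraction outside a common part, whose size is $\beta^{-r}$ times that of a leaf. These are the two terms in~\eqref{eq:xi}.

The communication argument is round elimination with fooling inputs drawn from a product of marginals, a method due to Alon, Nisan, Raz and Weinstein~\cite{ANRW} and developed in~\cite{Assadi,AK}. To pass from $\xi$ to $1-e^{-\xi}$ we fold the universe, in the spirit of Feige's partition systems~\cite{Feige}.

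\paragraph{Upper Bounds (Result~\ref{res:upper}).} Our first protocol keeps the outline of the iterative sketching algorithm of~\cite{AK}: machines send pieces, and the coordinator runs threshold greedy on them. The new step is that each machine sends a mixture of its remaining pieces with nearly \emph{maximum entropy}. If the coordinator covers all but a $\beta$ fraction of this mixture, the maximum entropy drops by about $\ln(1/\beta)$. This is a discrete form of Csisz\'ar's Pythagorean inequality~\cite{Csiszar}. It avoids the loss of elements in each round that costs a factor $r$ in~\cite{AK}.

That protocol is asymptotically optimal when $\xi=o(1)$. For constant $\xi$ we fix a prior on the inputs and let each machine report its posterior for an optimal set. A round in which the reports give an element little weight is a round in which its owner learns a lot about it. Combining posterior sampling, an entropy potential and minimax duality is a technique from online learning~\cite{RVR,BDKP,LS}.

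\section{A Framework for Lower Bounds with Decoy Machines}\label{sec:framework}

Consider the tree whose nodes at depth $t\in\{0,\dots,r\}$ are the sequences $v=(v_1,\dots,v_t)$ in $[w_1]\times\dots\times[w_t]$. We write $v_{\le s}$ for the ancestor of $v$ at depth $s$.

\begin{definition}[Subgroup Tree]
A \emph{subgroup tree} assigns a finite abelian group $G_v$ to every node $v$. The group of a child is a subgroup of the group of its parent, and all groups at depth $t$ have the same order $p_t$. The machines are the elements of the root group $G$.
\end{definition}

Fix a finite nonempty set $F$ of \emph{tags}. A \emph{marking} gives a bit to every node and, in addition, a tag to every leaf. Let $\mu$ be the product distribution on markings in which a node at depth $t<r$ has bit $1$ with probability $p_{t+1}/p_t$, and each leaf gets a uniform element of $\{0,1\}\times F$.

\begin{mdframed}
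\textbf{Distribution $\cD$.}
\begin{enumerate}
\item Choose a leaf $J$, an element $Z\in G$ and a pair $(\theta,f)\in\{0,1\}\times F$, uniformly and independently. Put $P_t:=Z+G_{J_{\le t}}$, so that $G=P_0\supseteq P_1\supseteq\dots\supseteq P_r$.
\item Give each machine an independent marking drawn from $\mu$.
\item For each $t<r$ and $g\in P_t$, overwrite the bit of $g$ at $J_{\le t}$ by $\one[g\in P_{t+1}]$.
\item For each $g\in P_r$, overwrite the bit and tag of $g$ at $J$ by $(\theta,f)$.
\end{enumerate}
\end{mdframed}

A leaf is \emph{live} for $g$ if all bits of $g$ on the path from the root to this leaf are $1$. Following the path of $J$ from the root gives the next observation.

\begin{observation}\label{obs:live}
The leaf $J$ is live for $g$ if and only if $g\in P_r$ and $\theta=1$. If a leaf $v\ne J$ is live for $g$, and $t$ is the first index with $v_t\ne J_t$, then $g\in P_t$.
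\end{observation}

\begin{theorem}\label{thm:framework}
An $r$-round protocol whose messages have at most $C\ge1$ bits outputs $\theta$ on $\cD$ with probability at most $\frac12+\sum_{t=1}^r\sqrt{p_tC/w_t}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:framework}}

\begin{claim}\label{clm:marginal}
Under $\cD$, the marking of each single machine has distribution $\mu$.
\end{claim}
\begin{proof}
Fix $g$ and $J$, and expose the marks of $g$ along the path of $J$. If the bits at all depths less than $t$ are $1$, then $Z$ is uniform in $g+G_{J_{\le t}}$. For $t<r$, the next bit is then $1$ with probability $p_{t+1}/p_t$. For $t=r$, the next mark is the uniform pair $(\theta,f)$. After the first $0$ on the path, and everywhere off the path, nothing is overwritten.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
We use induction on $r$. If $r=0$, the coordinator sees nothing and succeeds with probability $1/2$. Let $r\ge1$. By averaging, we may assume that the protocol is deterministic.

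Condition on $(J_1,P_1)=(j,P)$. The root bit of machine $g$ is now $\one[g\in P]$. For $g\in P$, let $Y_g$ be its marking of the subtree rooted at $j$. After translating $P$ to $G_j$, the tuple $(\theta,(Y_g)_{g\in P})$ has the distribution $\cD$ of this subtree, which has depth $r-1$. By Claim~\ref{clm:marginal}, each $Y_g$ has the corresponding product distribution $\mu'$. All other non-root marks are independent of this tuple and of each other, and are distributed as under $\mu$.

Suppose that machine $g$ is given root bit $1$ and independent subtree markings $B_1,\dots,B_{w_1}\sim\mu'$. Let $K_g$ be the distribution of its first message $M_g$, and let $K_{g,j,y}$ be this distribution conditioned on $B_j=y$. Put
\[
\iota_{g,j}:=\II(B_j;M_g)=\E_{y\sim\mu'}\,\DD(K_{g,j,y}\,\|\,K_g).
\]
Since the $B_j$ are independent, $\sum_j\iota_{g,j}\le\HH(M_g)\le2C$.

In the real execution, given $j$, $P$, $\theta$ and all $Y_g$, the first messages of the machines in $P$ are independent with distributions $K_{g,j,Y_g}$. Compare this with the following simulation, in which each $g\in P$ holds only $Y_g$.
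\begin{enumerate}
\item Using public randomness, draw $M_g\sim K_g$ independently for $g\in P$, and draw the whole inputs of the machines outside $P$.
\item Each $g\in P$ privately draws the rest of its marking from its real conditional distribution given $(Y_g,M_g)$. If this pair is impossible, it uses an arbitrary completion.
\item Run rounds $2,\dots,r$. Everyone can compute the messages of the machines outside $P$.
\end{enumerate}
For each $(j,P)$ this is an $(r-1)$-round protocol for the subtree. By induction, it succeeds with probability at most $\frac12+\sum_{t\ge2}\sqrt{p_tC/w_t}$.

The two experiments differ only in the conditional distribution of $(M_g)_{g\in P}$. Indeed, each $M_g$ depends only on the input of $g$, so in the real execution too the completions are independent given these messages and the $Y_g$. By Pinsker's and Jensen's inequalities, the total variation distance between the experiments is at most
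\[
\Bigl(\frac12\,\E_{j,P}\sum_{g\in P}\iota_{g,j}\Bigr)^{1/2}
=\Bigl(\frac12\cdot\frac{p_1}{p_0w_1}\sum_{g\in G}\sum_{j}\iota_{g,j}\Bigr)^{1/2}
\le\sqrt{\frac{p_1C}{w_1}} .\qedhere
\]
\end{proof}

From now on we always take
\begin{equation}\label{eq:width}
w_t:=100r^2Cp_t ,
\end{equation}
so that the success probability in Theorem~\ref{thm:framework} is at most $0.6$.

\section{Distributed Lower Bounds for Maximum Coverage}\label{sec:lower}

The following theorem formalizes Result~\ref{res:lower}.

\begin{theorem}\label{thm:lower}
Let $k,C\ge2$ and $r\ge1$ be integers and let $\eta\in(0,1)$. There is a family of instances with
\[
n,\ \log m\ \le\ (kr/\eta)^{O(r)}\cdot\log C
\]
on which the guarantee $\rho$ of any $r$-round protocol with $C$-bit messages satisfies:
\begin{enumerate}
\item[(i)] $\rho\le\xi(k,r)+2\eta$;
\item[(ii)] $\rho\le1-\exp\bigl(-(\eta^2k)^{-1/r}\bigr)+9\eta$, provided that $\eta\ge k^{-1/2}$.
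\end{enumerate}
\end{theorem}

For fixed $k$, $r$ and $\eta$, the message length $C$ can thus be exponential in $n$ and polynomial in $m$. The next theorem treats instances of polynomial size.

\begin{theorem}\label{thm:poly}
Fix $r\ge1$, $\eps>0$ and $c\ge1$. For all large $k$ there is a family of instances with $n,m,p\le k^{O(1)}$ on which any $r$-round protocol with approximation factor $k^{1/(r+1)-\eps}$ needs messages of more than $n^c$ bits.
\end{theorem}

In each construction, a machine receives one set for each of its live leaves and the empty set for each other leaf. Hence $p=p_0$ and $m=p_0w_1\cdots w_r$. Suppose that $\opt\ge a$ whenever $\theta=1$, and that $\opt\le a'$ with probability at least $0.99$ when $\theta=0$. A protocol with guarantee $\rho>a'/a$ would find $\theta$ with probability at least $2/3-0.01>0.6$, contradicting Theorem~\ref{thm:framework}. So it suffices to bound $a'/a$.

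\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\beta\in(0,1]$ satisfy $\beta^{-r}\le k$. Define
\[
L:=\bigl\lceil\eta^{-2}k(r+2)\ln(300r^2k)\bigr\rceil,\quad b:=\lceil\beta L\rceil,\quad \ell:=\lceil\ln C\rceil,\quad d_t:=L^{r-t}\ell,\quad p_t:=k^{d_t}.
\]
By~\eqref{eq:width}, $\ln w_t\le d_t\ln(300r^2k)$. So $\log m$ is bounded as claimed.

\paragraph{Nested Set-Systems.} A \emph{position} is a vector $x\in D:=[L]^r\times[\ell]$. Its tail $x_{>t}:=(x_{t+1},\dots,x_{r+1})$ takes $d_t$ values. For each $t\in[r]$, each $j\in[w_t]$ and each value of $x_{>t}$, we will choose a set $B_{t,j}(x_{>t})\subseteq[L]$ of size $b$. Put
\[
A_{t,j}:=\{x\in D: x_t\in B_{t,j}(x_{>t})\},\qquad A_{(v_1,\dots,v_t)}:=A_{1,v_1}\cap\dots\cap A_{t,v_t}.
\]
If $v$ has depth $t$, then every tail $x_{>t}$ extends to exactly $b^t$ positions of $A_v$. In particular, every leaf $v$ has $|A_v|=N:=b^r\ell\ge\beta^r|D|$.

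\begin{lemma}\label{lem:design}
The sets $B_{t,j}(\cdot)$ can be chosen so that $|A_v\cap A_{t,j}|\le(\beta+2\eta)N$ for every leaf $v$, every $t\in[r]$ and every $j\ne v_t$.
\end{lemma}
\begin{proof}
Choose all of them uniformly and independently. The conditions $x_s\in B_{s,v_s}(x_{>s})$ for $s\ge t$ are satisfied by exactly $b^{r-t+1}\ell\ge Ld_t/k$ vectors $x_{\ge t}$. The ratio $|A_v\cap A_{t,j}|/N$ is the fraction of these vectors with $x_t\in B_{t,j}(x_{>t})$.

Fix all sets other than the $B_{t,j}(\cdot)$. The number of such vectors is then a sum of independent hypergeometric variables, and the fraction has mean $b/L\le\beta+\eta$. By Hoeffding's inequality, it exceeds $\beta+2\eta$ with probability at most $\exp(-2\eta^2Ld_t/k)\le w_t^{-(r+2)}$. This event depends only on $j,v_t,\dots,v_r$, for which there are at most $w_t^{r+1}$ choices. Since $\sum_t1/w_t<1$, the lemma follows.
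\end{proof}

For a node $v$ at depth $t$, let $G_v$ be the group of all functions $D\to\Z_k$ of the form
\[
x\mapsto\one[x\in A_v]\cdot h(x_{>t}).
\]
It has order $k^{d_t}=p_t$. Membership in $A_{t+1,j}$ depends only on $x_{>t}$, so these groups form a subgroup tree. By Observation~\ref{obs:live}, the distribution $\cD$ has two properties.
\begin{itemize}
\item[(Y)] If $\theta=1$, then $J$ is live, with one and the same tag, for the $k$ machines $Z+c\cdot\one_{A_J}$, $c\in\Z_k$.
\item[(N)] If $\theta=0$ and $v$ is live for $g$, then $g(x)=Z(x)$ for all but at most $(\beta+2\eta)N$ positions $x\in A_v$.
\end{itemize}
To see (N), let $t$ be the first index with $v_t\ne J_t$. Then $g\in P_t$, so $g-Z$ vanishes outside $A_{t,J_t}$. Now apply Lemma~\ref{lem:design}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We may assume $r<k$, since otherwise $\xi>1$. Take $\beta=(r/k)^{1/(r+1)}$ and a single tag. The universe is $D\times\Z_k$. For each live leaf $v$, machine $g$ receives the set
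\begin{equation}\label{eq:graph}
\{(x,g(x)):x\in A_v\}.
\end{equation}
If $\theta=1$, then (Y) gives $k$ disjoint sets, so $\opt\ge kN$. If $\theta=0$, then by (N) each set has at most $(\beta+2\eta)N$ elements outside the graph of $Z$. Therefore
\[
\opt\le|D|+k(\beta+2\eta)N\le kN\Bigl(\frac1{k\beta^r}+\beta+2\eta\Bigr)=(\xi+2\eta)\,kN.\qedhere
\]
\end{proof}

\paragraph{Folding the Universe.} For part (ii), take $\beta=(\eta^2k)^{-1/r}$ and $|F|=100m^2$. A random \emph{row} has $q:=\lceil\eta k\rceil$ slots. Slot $s$ has a position $x^s\in D$ and an offset $o^s\in\Z_k$, and the row has one ordering of its slots for each tag. All of these are uniform and independent.

Consider a triple $(g,v,f)$ consisting of a machine, a leaf and a tag. It \emph{picks} the first slot $s$ in the ordering of $f$ with $x^s\in A_v$, and it \emph{covers} the label $g(x^s)+o^s$. If there is no such slot, it covers nothing.

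\begin{claim}\label{clm:row}
In a random row, the $k$ triples in (Y) cover at least $(1-\eta)k$ labels in expectation. Any family of at most $k$ triples that have distinct tags, and that satisfy the conclusion of (N) for a common $Z$, covers at most $(1-e^{-\beta}+6\eta)k$ labels in expectation.
\end{claim}
\begin{proof}
For any leaf $v$, the number $R$ of slots with $x^s\in A_v$ is binomial with mean at least $q\beta^r\ge1/\eta$. So $\Pr(R=0)\le e^{-1/\eta}\le\eta$, and $\E[\one[R\ge1]/R]\le\E[2/(R+1)]\le2\eta$. If $R\ge1$ for $v=J$, then the triples in (Y) pick the same slot and cover all $k$ labels. This proves the first statement.

For the second, call a pick \emph{light} if $g(x^s)\ne Z(x^s)$. The other picks together cover at most $q\le2\eta k$ labels. Let $ku_s$ be the number of light picks of slot $s$. A picked position is uniform in $A_v$, so $\E\sum_su_s\le\beta+2\eta$. Given the positions, triples with distinct tags pick independently. Two of them therefore pick the same slot with probability at most $2\eta$, and $\E\sum_su_s^2\le1/k+2\eta\le3\eta$.

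Now fix everything except the offsets. A given label is missed by all light picks with probability at least
\[
\prod_s(1-u_s)\ \ge\ e^{-\sum_su_s}-\frac12\sum_su_s^2,
\]
where we used $0\le e^{-u}-(1-u)\le u^2/2$. By Jensen's inequality, the expected fraction of covered labels is at most $2\eta+1-e^{-\beta-2\eta}+3\eta/2\le1-e^{-\beta}+6\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
There are $100m^3$ triples. By Hoeffding's inequality and a union bound, we can fix $N'=O(\eta^{-2}k\log m)$ rows such that, for every family of at most $k$ triples, the average number of covered labels per row is within $\eta k$ of its expectation.

The universe is $[N']\times\Z_k$. For each live leaf $v$ with tag $f$, machine $g$ receives the set of pairs (row, label) covered by $(g,v,f)$. If $\theta=1$, then $\opt\ge(1-2\eta)kN'$. If $\theta=0$, the tags of the live leaves are independent and uniform, so they are all distinct with probability at least $0.99$. In that event $\opt\le(1-e^{-\beta}+7\eta)kN'$. Hence $\rho(1-2\eta)\le1-e^{-\beta}+7\eta$, which gives the bound because $\rho\le1$.
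\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

The groups above are large because they contain arbitrary functions. We now let each bit of $g(x)$ depend on only a constant number of coordinates of $x$. The coordinates are chosen by a disperser, an idea familiar from~\cite{NW,AFWZ}.

At the cost of a factor $2^{r+1}$ in the gap, assume that $k=2^\sigma$ with $\sigma=(r+1)u$. Fix a small $\eta\in(0,1/4)$ and put $\Delta:=\lceil(r+2)/\eta^2\rceil$. There are sets $Q_1,\dots,Q_\sigma\subseteq[u]$ of size at most $\Delta$ such that
\begin{equation}\label{eq:disperser}
\text{every subset of $[u]$ of size at least $\eta u$ is disjoint from fewer than $\eta u$ of the $Q_a$.}
\end{equation}
Indeed, if each $Q_a$ consists of $\Delta$ uniform samples, then~\eqref{eq:disperser} fails with probability at most $2^{u+\sigma}e^{-\Delta\eta^2u}<1$.

Let $C:=k^\kappa$ for an integer constant $\kappa$ chosen below. Starting from $d_r:=1$, define
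\[
L_t:=2\bigl\lceil5(r+1)\kappa\, d_t^\Delta/\eta^2\bigr\rceil,\qquad d_{t-1}:=L_td_t .
\]
The set $D$ of positions consists of the arrays $x=(x_{t,i})_{t\in[r],i\in[u]}$ with $x_{t,i}\in[L_t]$. For $j\in[w_t]$ and $i\in[u]$ we will choose $B_{t,j,i}\subseteq[L_t]$ of size $L_t/2$. For a node $v$ at depth $t$, let $G_v$ consist of the functions $g:D\to\Z_2^\sigma$ whose bits have the form
\[
g_a(x)=\one\bigl[x_{s,i}\in B_{s,v_s,i}\text{ for all }s\le t,\ i\in Q_a\bigr]\cdot h_a\bigl((x_{s,i})_{s>t,\,i\in Q_a}\bigr).
\]
This is a subgroup tree. The order $p_t\le k^{d_t^\Delta}$ does not depend on the choice of the $B_{t,j,i}$, so~\eqref{eq:width} defines $w_t$. For large $k$ we have $3\ln w_t\le\eta^2uL_t$.

Choose the $B_{t,j,i}$ uniformly and independently. For $j\ne j'$, Hoeffding's inequality shows that
\begin{equation}\label{eq:overlap}
\frac1u\sum_{i=1}^u\frac{|B_{t,j,i}\cap B_{t,j',i}|}{L_t/2}\le\frac12+\eta
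\end{equation}
fails with probability at most $e^{-\eta^2uL_t}\le w_t^{-3}$. Fix a choice for which it holds for all $t$ and all $j\ne j'$.

For a leaf $v$, let $A_v:=\prod_{t,i}B_{t,v_t,i}$, which has size $N:=2^{-ru}|D|$. The machines receive the sets~\eqref{eq:graph} over the universe $D\times\Z_2^\sigma$. We have $d_0\le(2\kappa)^{O(1)}$ and hence $n=kd_0^u=k^{O(\log2\kappa)}$, with constants depending only on $r$ and $\eta$. So $C\ge n^c$ for a large enough constant $\kappa$, and $n,m,p\le k^{O(1)}$.

If $\theta=1$, the $k$ machines of $P_r$ take distinct values at each position of $A_J$. Thus $\opt\ge kN$.

Let $\theta=0$. Call $x$ \emph{$t$-shared} if $x_{t,i}\notin B_{t,J_t,i}$ for at least $\eta u$ indices $i$. By~\eqref{eq:disperser}, the machines of $P_t$ take at most $2^{\eta u}$ values at such a position. Over all $t$, the number of elements $(x,g(x))$ with $x$ being $t$-shared and $g\in P_t$ is therefore at most
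\[
r2^{\eta u}|D|=r2^{-(1-\eta)u}\,kN .
\]
Now let $v$ be live for $g$, and let $t$ be the first index with $v_t\ne J_t$, so that $g\in P_t$. For uniform $x\in A_v$, the $u$ events $x_{t,i}\in B_{t,J_t,i}$ are independent. By~\eqref{eq:overlap}, their average probability is at most $1/2+\eta$. So $x$ fails to be $t$-shared with probability at most $e^{-u\Lambda}$, where $\Lambda:=\DD(1-\eta\,\|\,\frac12+\eta)$ is a divergence between Bernoulli distributions. It follows that
\[
\opt\le\bigl(r2^{-(1-\eta)u}+e^{-u\Lambda}\bigr)kN .
\]
We have $2^u=k^{1/(r+1)}$, and $\Lambda\to\ln2$ as $\eta\to0$. Taking $\eta$ small in terms of $\eps$ proves the theorem. \qed

\section{Distributed Algorithms for Maximum Coverage}\label{sec:upper}

We give two protocols, one for small $\xi$ and one for constant $\xi$. Section~\ref{sec:together} combines them.

\subsection{An $O(k^{1/(r+1)})$-Approximation Algorithm}

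\begin{theorem}\label{thm:entropy}
Let $\eps\in(0,1/10]$ and suppose that $\xi(k,r)\le\eps^3$. There is a deterministic polynomial-time $r$-round protocol with guarantee $(1-7\eps)\xi$ and $\Ot(n/\eps^2)$ communication per machine.
\end{theorem}

We assume a value $\optp\in[(1-\eps)\opt,\opt]$. To remove this assumption, run $O(\eps^{-1}\log n)$ guesses in parallel and keep the best output. Put
\[
s:=\lceil(1-\eps)\optp/k\rceil,\qquad L:=\lceil k/\eps\rceil,\qquad k_0:=\lceil\eps k\rceil .
\]
Since $k^{-1/2}\le\xi\le\eps^3$, we have $k_0\le2\eps k$.

Machine $i$ first runs $k$ greedy steps on $\cS_i$, which cover a set $U_i$. If $|U_i|\ge\xi\optp$, it reports this solution in the first round and we are done. So assume that $|U_i|<\xi\optp$ for all $i$.

The coordinator maintains the union $X$ of the pieces it has selected. A piece of machine $i$ is \emph{available} if it has exactly $s$ elements and lies in $U_i\setminus X$. Given a list of $L$ available pieces, with repetitions allowed, let $c(x)$ be the number of them that contain $x$. The \emph{distribution of the list} is $\nu:=c/(Ls)$. The list is \emph{spread} if every available piece $P$ of the machine satisfies
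\begin{equation}\label{eq:spread}
\frac1s\sum_{x\in P}\ln(c(x)+1)\ \ge\ \E_{x\sim\nu}\ln c(x)-\eps\ =\ \ln(Ls)-\HH(\nu)-\eps .
\end{equation}

\begin{claim}
A machine that has an available piece can find a spread list in polynomial time.
\end{claim}
\begin{proof}
Start with any list and let $\Psi:=\sum_x\ln(c(x)!)\in[0,Ls\ln L]$. By averaging, removing some listed piece lowers $\Psi$ by at least $s\,\E_\nu\ln c$. Adding $P$ afterwards raises $\Psi$ by at most $\sum_{x\in P}\ln(c(x)+1)$. So a violation of~\eqref{eq:spread} gives a swap that lowers $\Psi$ by more than $\eps s$. To look for a violation, it suffices to test, for each $S\in\cS_i$, the $s$ elements of $S\cap(U_i\setminus X)$ with the smallest counts.
\end{proof}

\begin{mdframed}
\textbf{Algorithm 1: Maximum Entropy Greedy.} Start with $X=\emptyset$. In each of $r$ rounds:
\begin{enumerate}
\item Every machine that has an available piece sends a spread list.
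\item (First round only.) The coordinator takes the list whose distribution has the largest entropy, say $\ln T$, and selects $k_0$ of its pieces greedily. It sets
\[
\gamma:=(s/T)^{1/r},\qquad \beta:=e^{-\eps}\gamma-\xi\optp/(Ls).
\]
\item The coordinator scans the received pieces and selects each one that has more than $\beta s$ elements outside the current $X$. It stops once it has selected $k$ pieces in total.
\item The coordinator sends $X$ to all machines.
\end{enumerate}
Output $|X|$ and the sets that the selected pieces came from.
\end{mdframed}

Each list has $Ls=O(n/\eps)$ elements, and $r\le\log_2k$ because $\xi<1/2$. This gives the communication bound. Note also that $\beta>0$. Indeed, $T\le\xi\optp$ and $\xi\le2k^{-1/(r+1)}$ give $\gamma\ge(1-\eps)\xi/4$, while $\xi\optp/(Ls)\le\eps\xi/(1-\eps)$.

\begin{claim}\label{clm:available}
Whenever $|X|<\xi\optp$, some machine has an available piece.
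\end{claim}
\begin{proof}
Some set of an optimal solution, say on machine $i$, has more than $(1-\xi)\optp/k$ elements outside $X$. By Fact~\ref{fact:greedy}, fewer than $\xi\optp/k$ of them are outside $U_i$. Since $2\xi\le\eps$, at least $s$ remain.
\end{proof}

\begin{claim}\label{clm:seed}
The pieces selected in Step 2 cover at least $e^{-4\eps}T$ elements.
\end{claim}
\begin{proof}
Let $X_0$ be their union, and let $\nu$ be the distribution of the list, sent by machine $i$. By Fact~\ref{fact:greedy},
\[
\lambda:=\nu(U_i\setminus X_0)\le\frac{|X_0|}{k_0s}\le\frac{|U_i|}{k_0s}\le\frac{\xi}{\eps(1-\eps)}\le2\eps^2 .
\]
The binary entropy of $\lambda$ is at most $2\sqrt\lambda\le3\eps$. Splitting according to membership in $X_0$,
\[
\ln T\le3\eps+\ln|X_0|+\lambda\ln\frac{|U_i|}{|X_0|}\le3\eps+\ln|X_0|+\frac{|U_i|}{k_0s}\le\ln|X_0|+4\eps.\qedhere
\]
\end{proof}

The next lemma is the main step.

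\begin{lemma}\label{lem:drop}
Suppose that machine $i$ sends a list with distribution $\nu$ in a round in which the coordinator does not stop. Let $\nu'$ be any average of uniform distributions on pieces of machine $i$ that are still available after this round. Then $\HH(\nu')<\HH(\nu)+\ln\gamma$.
\end{lemma}
\begin{proof}
After the round, each listed piece has at most $\beta s$ elements outside $X$. Hence
\[
\sum_{x\in U_i\setminus X}(c(x)+1)\le\beta Ls+|U_i|<e^{-\eps}\gamma Ls .
\]
The pieces in $\nu'$ were also available before the round, so they satisfy~\eqref{eq:spread}. Averaging this inequality and applying Fact~\ref{fact:info}(3) gives
\[
\ln(Ls)-\HH(\nu)-\eps\ \le\ \E_{\nu'}\ln(c+1)\ <\ \ln(e^{-\eps}\gamma Ls)-\HH(\nu').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
If $|X|\ge\xi\optp$ at the end, we are done. Otherwise, by Claim~\ref{clm:available}, some machine has an available piece at the end, and so it had one in every round. Suppose that the coordinator never stopped. Apply Lemma~\ref{lem:drop} to this machine $r$ times, taking the last $\nu'$ to be uniform on the remaining piece. This gives $\ln s<\ln T+r\ln\gamma=\ln s$, which is impossible.

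So $k$ pieces were selected. By Claim~\ref{clm:seed}, the identity $T=s\gamma^{-r}$, and~\eqref{eq:xi},
\[
|X|\ge e^{-4\eps}T+(k-k_0)\beta s\ge(1-4\eps)\,ks\Bigl(\frac1{k\gamma^r}+\gamma\Bigr)-\eps\xi\optp\ge(1-6\eps)\xi\optp\ge(1-7\eps)\xi\,\opt.\qedhere
\]
\end{proof}

\subsection{An Optimal Algorithm for Logarithmically Many Rounds}

\begin{theorem}\label{thm:posterior}
For all $k$, $r$ and $\eps\in(0,1/2]$, there is a randomized $r$-round protocol with $\Ot(rn/\eps^4)$ communication per machine and guarantee
\[
1-\exp\Bigl(-\bigl(\tfrac{\eps}{11k}\bigr)^{1/r}\Bigr)-5\eps .
\]
\end{theorem}

We first show that a mixture of pieces can be approximated by a short list. Convex hulls below always include the zero vector, which corresponds to the empty piece.

\begin{claim}\label{clm:sparse}
Let $\nu$ be a convex combination of indicator vectors of subsets of $[n]$. There is a vector $\hat\nu$ with $\|\hat\nu-\nu\|_1\le\eps\|\nu\|_1$ in the convex hull of a subfamily of total size $O(n/\eps^2)$.
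\end{claim}
\begin{proof}
Assume $\nu\ne0$, and let $\hat\nu$ be the average of $L=\lceil n/(\eps^2\|\nu\|_1)\rceil$ independent samples. Then
\[
\E\|\hat\nu-\nu\|_1\le\sum_x\sqrt{\nu(x)/L}\le\sqrt{n\|\nu\|_1/L}\le\eps\|\nu\|_1 .
\]
An outcome meeting this bound has total size $L\|\hat\nu\|_1\le2L\|\nu\|_1=O(n/\eps^2)$.
\end{proof}

\begin{lemma}\label{lem:bayes}
Fix a distribution on a finite set of inputs, all of which satisfy $n\le K\cdot\opt$. There is a deterministic $r$-round protocol, with $\Ot(rn/\eps^2)$ communication per machine, whose output is always valid and satisfies
\[
\E V\ge\Bigl(1-\exp\bigl(-(eKk)^{-1/r}\bigr)-3\eps\Bigr)\E\,\opt .
\]
\end{lemma}

For each input, fix an optimal solution and partition its union $O$ into $k$ possibly empty pieces. List them in uniformly random order as $O_1,\dots,O_k$, and let $I_a$ be the machine holding $O_a$. Let $\cF_t$ denote the coordinator's broadcasts in rounds $1,\dots,t$, and define
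\[
\nu_a^t:=\E[\one_{O_a}\mid I_a,\cS_{I_a},\cF_{t-1}]\qquad(1\le t\le r+1).
\]
The broadcasts will be functions of the input alone. By symmetry, $\nu^t_a=\nu^t(I_a,\cS_{I_a},\cF_{t-1})$ for a function $\nu^t$ that does not depend on $a$. Set it to zero on arguments of probability zero.

\begin{mdframed}
\textbf{Algorithm 2: Posterior Mixtures.} In round $t=1,\dots,r$:
\begin{enumerate}
\item Machine $i$ applies Claim~\ref{clm:sparse} to $\nu^t(i,\cS_i,\cF_{t-1})$, which is a mixture of its own pieces. It obtains a vector $\hat\nu^t(i)$ and sends the pieces that support it.
\item The coordinator computes $z_t:=\E[\sum_a\hat\nu^t(I_a)\mid\text{all messages so far}]$. The vector $z_t/k$ is a mixture of received pieces. The coordinator applies Claim~\ref{clm:sparse} to it, obtains $\hat z_t/k$, and broadcasts the supporting pieces.
\end{enumerate}
Output the best $k$ of the broadcast pieces and the size $V$ of their union.
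\end{mdframed}

Define
\[
y_t:=\E\Bigl[\sum_a\nu_a^t\Bigm|\cF_t\Bigr],\qquad o_t(x):=\Pr(x\in O\mid\cF_t),\qquad \lambda_t(x):=y_t(x)/o_t(x),
\]
with $\lambda_t(x):=0$ when $o_t(x)=0$. For a random quantity $\phi$ indexed by $(a,x)$, write
\[
\E^*\phi:=\frac1{\E|O|}\;\E\sum_a\sum_{x\in O_a}\phi(a,x).
\]
This is expectation under a probability measure. On its support, all of $\nu^t_a(x)$, $o_t(x)$ and $\lambda_t(x)$ are positive. We omit the argument $x$ when it is clear.

\begin{claim}\label{clm:value}
$\E V\ge\bigl(\E^*[1-\exp(-\frac1r\sum_t\lambda_t)]-3\eps\bigr)\,\E|O|$.
\end{claim}
\begin{proof}
Let $\hat y_t:=\E[\hat z_t\mid\cF_t]$. The vector $\hat y_t/k$ is a mixture of broadcast pieces. The two uses of Claim~\ref{clm:sparse} give $\E\|\hat y_t-y_t\|_1\le(\eps+\eps(1+\eps))\E|O|\le3\eps\,\E|O|$. Put $Y_t:=\frac1r\sum_{s\le t}y_s$ and $\Lambda_t:=\frac1r\sum_{s\le t}\lambda_s$. Fact~\ref{fact:round}, applied to the average of the $\hat y_t$, yields
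\[
\E V\ge\E\sum_x\bigl(1-e^{-Y_r(x)}\bigr)-3\eps\,\E|O|.
\]
If $o_t(x)>0$, then all earlier $o_s(x)$ lie in $(0,1]$, and so $Y_{t-1}\le\Lambda_{t-1}$. By concavity of $1-e^{-y}$,
\[
e^{-Y_{t-1}}-e^{-Y_t}=e^{-Y_{t-1}}\bigl(1-e^{-o_t\lambda_t/r}\bigr)\ge o_t\bigl(e^{-\Lambda_{t-1}}-e^{-\Lambda_t}\bigr).
\]
The inequality between the two ends also holds when $o_t(x)=0$. The last bracket is determined by $\cF_t$, so in expectation we may replace $o_t(x)$ by $\one[x\in O]$. Summing over $t$ and $x$ proves the claim.
\end{proof}

\begin{claim}\label{clm:moments}
Let $W:=\frac1r\sum_t\ln\lambda_t$. Then $\E^*W\ge-\frac1r\ln(Kk)$ and $\E^*e^{rW}\le1$.
\end{claim}
\begin{proof}
The quantities $\nu_a^t$, $\nu_a^{t+1}$ and $\lambda_t$ are determined by $(I_a,\cS_{I_a},\cF_t)$. Given this information, the event $x\in O_a$ has probability $\nu_a^{t+1}(x)$. Hence
\[
\E|O|\cdot\E^*\frac{\nu_a^t}{\nu_a^{t+1}\lambda_t}\ \le\ \E\sum_{x:\lambda_t(x)>0}\frac{\sum_a\nu_a^t(x)}{\lambda_t(x)}\ =\ \E\sum_{x:\lambda_t(x)>0}o_t(x)\ \le\ \E|O|.
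\]
By Jensen's inequality, $\E^*\ln\lambda_t\ge\E^*\ln\nu_a^t-\E^*\ln\nu_a^{t+1}$. Summing over $t$ and using $\nu_a^{r+1}\le1$ gives
\[
r\,\E^*W\ge\E^*\ln\nu_a^1\ge-\ln\E^*\frac1{\nu_a^1}\ge-\ln\frac{kn}{\E|O|}\ge-\ln(Kk).
\]

For the second statement, note that $o_t\lambda_t\le y_t$ and $\E[y_t\mid\cF_{t-1}]=o_{t-1}$. So for each $x$, the sequence $o_t\lambda_1\cdots\lambda_t$ is a supermartingale. Therefore
\[
\E|O|\cdot\E^*e^{rW}=\E\sum_xo_r\lambda_1\cdots\lambda_r\le\sum_xo_0(x)=\E|O|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bayes}]
The function $\psi(w):=1-\exp(-e^w)$ is increasing, and it is convex on $(-\infty,0]$. Since $r\max(W,0)\le e^{rW}$, Claim~\ref{clm:moments} gives $\E^*\min(W,0)\ge-\frac1r\ln(eKk)$. By the AM-GM and Jensen inequalities,
\[
\E^*\Bigl[1-\exp\Bigl(-\frac1r\sum_t\lambda_t\Bigr)\Bigr]\ge\E^*\psi(W)\ge\E^*\psi(\min(W,0))\ge\psi\Bigl(-\frac{\ln(eKk)}r\Bigr).
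\]
Now apply Claim~\ref{clm:value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posterior}]
Put $K:=4/\eps$ and $\rho_0:=1-\exp(-(\eps/(11k))^{1/r})$. For fixed $n,m,p$, there are finitely many inputs with $n\le K\cdot\opt$, and finitely many deterministic protocols within our communication bound. Given a distribution on these inputs, apply Lemma~\ref{lem:bayes} to its reweighting by $1/\opt$. The resulting protocol has $\E[V/\opt]\ge\rho_0-3\eps$ under the original distribution. By the minimax theorem, one public-coin protocol achieves this expectation on each such input. Since $V\le\opt$ always, it has $V\ge(\rho_0-4\eps)\opt$ with probability at least $\eps$.

For a general input, try in parallel each power of two $\optp<2n$, and consider the one in $[\opt,2\opt)$. Apply a public random map from $[n]$ to $[n']$, where $n':=\lceil\optp/\eps\rceil\le2\opt/\eps$. This never increases coverage. The expected number of colliding pairs in the union of an optimal solution is at most $\eps\,\opt/2$. So with probability at least $1/2$, the new optimum is at least $(1-\eps)\opt\ge n'/K$. Running the protocol on the new instance thus gives $V\ge(\rho_0-5\eps)\opt$ with probability at least $\eps/2$. Take the best of $\lceil4/\eps\rceil$ parallel trials.
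\end{proof}

\subsection{Proof of Results~\ref{res:lower} and~\ref{res:upper}}\label{sec:together}

For fixed $k$, $r$ and $\eta$, the length $C$ in Theorem~\ref{thm:lower} eventually exceeds any polynomial in $n$ and $\log m$. So both of its bounds apply to every protocol with polynomial communication. Letting $\eta\to0$ in part (i) bounds the guarantee by $\xi$.

For the asymptotic statements, it suffices by compactness to consider sequences of pairs $(k,r)$ along which $k\to\infty$ and $\xi$ converges.

If $\xi\to0$, then $1-e^{-\xi}=(1-o(1))\xi$. Theorem~\ref{thm:entropy} with $\eps=\max(\xi^{1/3},1/\ln k)$ matches the bound $\xi$.

If the limit is positive, then $r=\Omega(\log k)$. Hence $\xi=(1+o(1))k^{-1/r}$ and $(\ln k)^{1/r}\to1$. Take $\eta=\eps=1/\ln k$ in Theorems~\ref{thm:lower}(ii) and~\ref{thm:posterior}. Both bounds become $1-e^{-\xi}+o(1)$. To keep the communication $\Ot(n)$, run at most $\lceil\ln^2k\rceil$ rounds, which changes $k^{-1/r}$ by $o(1)$.

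It remains to get a deterministic $O(k^{1/(r+1)})$-approximation for all $k$ and $r$. Apply Theorem~\ref{thm:entropy} with $\eps=1/10$ and the largest $r'\le r$ such that $\xi(k,r')\le10^{-3}$. If $r'<r$, then $k^{1/(r'+2)}\le2000$, so the factor $O(k^{1/(r'+1)})$ is a constant. If there is no such $r'$, then $k=O(1)$ and the largest single set suffices. \qed

\section{The Role of the Number of Machines}\label{sec:few}

The following theorem formalizes Result~\ref{res:few}. For fixed $r$, it implies that any lower bound of $k^{1/(r+1)-o(1)}$ must use at least $k^{2r/(r+1)-o(1)}$ machines.

\begin{theorem}\label{thm:few}
On $p$ machines, there is a deterministic $r$-round protocol with approximation factor $O(r\cdot p^{1/(2r)})$ and $\Ot(n)$ communication per machine and round.
\end{theorem}
\begin{proof}
Guess $\optp\in[\opt/2,\opt]$ as before. Put $s:=\lceil\optp/(2rk)\rceil$, $B:=p^{1/r}$ and $U_i^0:=[n]$. In round $t$, machine $i$ sends a maximal family of disjoint pieces of size $s$ inside $U_i^{t-1}$. Let $W_i^t$ be their union, and let $f_t(x)$ be the number of machines $i$ with $x\in W_i^t$. The coordinator broadcasts $D_t:=\{x:f_t(x)\ge p/B^t\}$, and machine $i$ sets $U_i^t:=W_i^t\setminus D_t$. At the end, the coordinator runs the greedy algorithm on all received pieces.

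Since $p/B^r=1$, every $U_i^r$ is empty. By maximality, a set of machine $i$ has at most $s-1$ elements in each $U_i^{t-1}\setminus W_i^t$. So it has at most $r(s-1)<\opt/(2k)$ elements outside $\bigcup_tD_t$. It follows that $|D_t|\ge\opt/(2r)$ for some $t$.

For this $t$, we have $f_t\le\Lambda:=p/B^{t-1}$ everywhere and $f_t\ge\Lambda/B$ on $D_t$. Write the number of pieces sent in round $t$ as $zk\Lambda$, so that $\sum_xf_t(x)=zk\Lambda s$. By Fact~\ref{fact:round}, some $k$ of these pieces cover at least $(1-1/e)\Sigma$ elements, where
\[
\Sigma:=\sum_x\min\Bigl(1,\frac{f_t(x)}{z\Lambda}\Bigr)\ \ge\ \max\Bigl\{|D_t|\min\Bigl(1,\frac1{Bz}\Bigr),\ ks\min(1,z)\Bigr\}\ \ge\ \frac{\opt}{4r\sqrt B}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:large}
On any number of machines, an $O(r\cdot k^{1/(2r)})$-approximation can be computed in $r$ rounds with $\poly(n,r,\log m)\cdot m^{1/(r+1/k)}$ communication per machine.
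\end{corollary}
\begin{proof}
Call a machine \emph{large} if it holds more than $M:=m^{rk/(rk+1)}$ sets, and \emph{small} otherwise. Half of the optimum is obtained either from the small machines or from at most $k$ large ones. There are at most $(m/M)^k=M^{1/r}$ tuples of $k$ large machines. Run Theorem~\ref{thm:few} with $p=k$ on all of them in parallel. This is possible because a machine's first message does not depend on the tuple.

On the small machines, use sample-and-prune~\cite{KMVV}. Guess their optimum from below within a factor of two, as $\optp$. Call a set \emph{useful} if it has at least $\optp/(2k)$ elements outside the covered set $X$. The coordinator selects useful sets among those it receives, up to $k$ in total, and broadcasts $X$ after each round.

In each round, every small machine sends $O(nM^{1/r})$ of its useful sets. It chooses them so that, for every $X'\subseteq[n]$ that would leave at least an $M^{-1/r}$ fraction of its useful sets useful, one of the sets sent would remain useful. Such a choice exists by sampling and a union bound over $X'$. After $r$ rounds, either $k$ sets have been selected or no useful set remains. In both cases $|X|\ge\optp/2$.
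\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity}, 5, 1995.
\bibitem{ANRW} N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein. Welfare maximization with limited interaction. In \emph{FOCS}, 2015.
\bibitem{Assadi} S.~Assadi. Combinatorial auctions do need modest interaction. In \emph{EC}, 2017.
\bibitem{AK} S.~Assadi and S.~Khanna. Tight bounds on the round complexity of the distributed maximum coverage problem. In \emph{SODA}, 2018. arXiv:1801.02793.
\bibitem{BENW} R.~Barbosa, A.~Ene, H.~L.~Nguyen, and J.~Ward. The power of randomization: Distributed submodular maximization on massive datasets. In \emph{ICML}, 2015.
\bibitem{BDKP} S.~Bubeck, O.~Dekel, T.~Koren, and Y.~Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. In \emph{COLT}, 2015.
\bibitem{CMW} A.~Chakrabarti, A.~McGregor, and A.~Wirth. Improved algorithms for maximum coverage in dynamic and random order streams. arXiv:2403.14087, 2024.
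\bibitem{CW} A.~Chakrabarti and A.~Wirth. Incidence geometries and the pass complexity of semi-streaming set cover. In \emph{SODA}, 2016.
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem{Csiszar} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability}, 3, 1975.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45, 1998.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.
\bibitem{IMMM} P.~Indyk, S.~Mahabadi, M.~Mahdian, and V.~Mirrokni. Composable core-sets for diversity and coverage maximization. In \emph{PODS}, 2014.
\bibitem{KMVV} R.~Kumar, B.~Moseley, S.~Vassilvitskii, and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. In \emph{SPAA}, 2013.
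\bibitem{LS} T.~Lattimore and C.~Szepesv\'ari. An information-theoretic approach to minimax regret in partial monitoring. In \emph{COLT}, 2019.
\bibitem{MV} A.~McGregor and H.~T.~Vu. Better streaming algorithms for the maximum coverage problem. In \emph{ICDT}, 2017.
\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{Journal of Computer and System Sciences}, 49, 1994.
\bibitem{RVR} D.~Russo and B.~Van Roy. An information-theoretic analysis of Thompson sampling. \emph{Journal of Machine Learning Research}, 17, 2016.
\end{thebibliography}

\appendix
\section{Tools From Information Theory and Probability}\label{app:tools}

\begin{fact}[see~\cite{CT}]\label{fact:info}
The following hold for finitely supported random variables and distributions.
\begin{enumerate}
\item If $B_1,\dots,B_w$ are independent, then $\sum_j\II(B_j;M)\le\HH(M)$.
\item Divergence is additive over product distributions. The total variation distance between $\mu$ and $\nu$ is at most $\sqrt{\DD(\mu\|\nu)/2}$ (Pinsker's inequality).
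\item If $\nu$ is supported in $U$ and $a:U\to(0,\infty)$, then $\E_\nu\ln a+\HH(\nu)\le\ln\sum_{x\in U}a(x)$.
\end{enumerate}
\end{fact}

\begin{fact}[Hoeffding's inequality~\cite{Hoeffding}]
Let $\bar X$ be the average of $N$ independent variables in $[0,1]$, and suppose that $\E\bar X\le a<a'\le1$. Then
\[
\Pr(\bar X\ge a')\le e^{-N\,\DD(a'\|a)}\le e^{-2N(a'-a)^2}.
\]
The same bounds hold when the variables come in independent groups, each sampled without replacement from a finite population. This is because sampling without replacement does not increase the moment generating function.
\end{fact}

\end{document}
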